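# Shuffle, search, check: a short proof of the Teo–Scarlett bound for noisy adaptive group testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teo and Scarlett bounded the expected number of noisy adaptive group tests needed to find an unknown number $k$ of defectives among $n$ items. We give a short, self-contained proof of a stronger bound. The algorithm is a single loop: shuffle the remaining items, search for the first defective with prior weight $1/h$ on position $h$, and check the item found. The proof needs no estimate of $k$, no partition into groups, no concentration inequality, and no outside result on noisy search or coding.

## 1. Introduction

An unknown set $S\subseteq\{1,\dots,n\}$ of $k$ items is defective. A test on a pool of items reports whether the pool meets $S$. Each report is flipped independently with a known, fixed probability $\rho\in(0,\frac12)$. An adaptive randomized algorithm makes a random number $T$ of tests and outputs an estimate $\widehat S$.

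Logarithms are natural. Put
$$d(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b},\qquad I=d(\rho\|\tfrac12),\qquad D=d(\rho\|1-\rho)=d(1-\rho\|\rho).$$
Thus $I$ is the capacity of the binary symmetric channel, and $I<D$.

### Previous results

The main theorem of Teo and Scarlett gives the following guarantee.

**Theorem A** ([1, Theorem 3]). *Suppose $k=\omega(\log n)$ and $k=o(n)$. Let $\delta\in(0,1)$ satisfy $\log(1/\delta)=o(k)$, let $\delta_0,\delta_1>0$ satisfy $\delta_0+\delta_1=O(\delta)$, and fix $c>0$. There is an adaptive algorithm, which is not told $k$, with error probability $O(\delta)+O(n^{-c})$ and*
$$\mathbb E T\le(1+o(1))\inf_{\zeta\in(\rho,1-\rho)}\left(\frac{k\log(n/k)}{I}+\max\left\{\frac{k\log(k/\delta_0)}{d(\zeta\|\rho)},\ \frac{k\log(1/\delta_1)}{d(\zeta\|1-\rho)}\right\}\right).\tag{1}$$

To my knowledge, theirs is the only previous proof at this generality. It uses the noisy binary search theorem of Ben-Or and Hassidim [5] as a black box. Dereniowski, Łukasiewicz and Uznański [6] later pointed out gaps in the proof of that theorem and gave a simpler replacement; see also Gu and Xu [7]. Substituting their result leaves the rest of the proof in [1] unchanged.

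Earlier, Scarlett [3] achieved $(1+o(1))(k\log(n/k)/I+k\log k/D)$ tests in four stages, for known $k=\Theta(n^\theta)$ and error probability $o(1)$. That proof relies on capacity-achieving codes, a non-adaptive group testing algorithm, and a multi-stage theorem from [2]. In the same setting, [2] obtains a slightly smaller bound using exhaustive decoding. Hintze, Krieg, Scheftelowitsch and Zhu [4] determined the exact threshold when each item is defective with constant probability.

### The result

**Theorem 1.** *Let $n\ge1$ and $\delta\in(0,1)$, and put $L=2+\log(n/\delta)$. The algorithm of Section 3 is given only $n,\delta,\rho$. For every $S$ of size $k\ge1$, it satisfies $\mathbb P(\widehat S\ne S)\le\delta$ and*
$$\mathbb E T\le\frac{\log\binom nk}{I}+\frac{k\log(k/\delta)}{D}+O(k\log L+L),$$
*where the implied constant depends only on $\rho$.*

Section 4 deduces Theorem A and strengthens it in three ways.

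- The hypotheses on $k$ and $\delta$ reduce to $k\to\infty$.
- The term $O(n^{-c})$ in the error probability disappears.
- The leading constant is strictly smaller when, for example, $k=\Theta(n^\theta)$ and $\delta$ is polynomially small.

Teo and Scarlett state their theorem for their own algorithm; we prove the guarantee with a different one. Like theirs, it is randomized and fully adaptive. It uses $O(n)$ arithmetic operations per test.

### What is new

The main new step is to combine a fresh shuffle with the weights $1/h$. In a random ordering, the first defective is at position $h$ with probability at most $1/h$, however many defectives there are. One fixed prior therefore serves for every value of $k$. The table shows what replaces each part of the earlier proof.

| Proof in [1] | This proof |
|---|---|
| Repeated estimation of $k$ | The weights $1/h$ |
| Random partitions, with occupancy and Chernoff bounds | One shuffle per round |
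| A second algorithm for the last $O(\log n)$ defectives | Not needed |
| A cited search theorem, repetition tests, ranking, and a clean-up stage | One sequential test, used twice and analysed in full |
| Passing from conditional to unconditional expected cost | Not needed |

The tools in Section 2 are classical, and we prove them from scratch. The sequential test is Wald's [8], in its multi-hypothesis form [9]. The randomized median cut is Burnashev and Zigangirov's version [11] of Horstein's scheme [10]. Tracking the weight of the true hypothesis against its rivals is the method of [6, 12]. From [1], which builds on Hwang [13], we keep the idea of finding the first defective by prefix tests at low confidence and then certifying it. The weights $1/h$ are in the spirit of unbounded search [14].

## 2. Weighing hypotheses

Suppose we have finitely many hypotheses, at least two, each of which predicts the noiseless result of every pool we might test. Give each hypothesis $h$ an *initial weight* $a_h>0$ and a *tolerance* $\eta_h\in(0,1)$. To **weigh** the hypotheses, start with $w_h=a_h$ and repeat:

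> If some $h$ satisfies $\sum_{g\ne h}w_g\le\eta_hw_h$, stop and output $h$. (There is at most one such $h$.)
>
> Otherwise choose a pool, using the current weights and fresh randomness, and test it. Multiply each $w_h$ by $1-\rho$ if $h$ predicted the observed result, and by $\rho$ if not.

Write $\mathbb P_g$ and $\mathbb E_g$ for probability and expectation when $g$ is true, meaning that the results are $g$'s predictions, flipped independently with probability $\rho$.

Call $\sum_{h\ne g}w_h$ the *rival weight* of $g$. A rule for choosing pools is *$q$-separating* if, for all positive weights and every $g$, the hypotheses that disagree with $g$ about the chosen pool carry, in expectation, at least a fraction $q$ of its rival weight. Put
$$A=\sum_h a_h,\qquad\lambda=\log\frac{1-\rho}{\rho},\qquad f(q)=d\big(\rho\,\|\,\rho+(1-2\rho)q\big).$$
The function $f$ is convex and increasing on $[0,1]$. It gives both constants in Theorem 1, since $f(\frac12)=I$ and $f(1)=D$.

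**Lemma 2.**

(a) *For every $h$, we have $\sum_{g\ne h}a_g\,\mathbb P_g(\text{output }h)\le\eta_ha_h$.*

(b) *Under a $q$-separating rule with $q>0$, the number $\tau$ of tests satisfies, for every $g$,*
$$\mathbb E_g\tau\le\frac1{f(q)}\left(\log\frac{A}{a_g\eta_g}+\lambda\right).$$

*Proof.* (a) Fix a sequence $y$ of pools and results that ends with output $h$, and let $w$ be the final weights. For every $g$ we have $a_g\mathbb P_g(y)=c(y)w_g$. Here $c(y)$ is the product of the probabilities with which the pools were chosen, and it does not depend on $g$. The stopping rule therefore gives
$$\sum_{g\ne h}a_g\mathbb P_g(y)\le\eta_ha_h\mathbb P_h(y).$$
Sum over all such $y$.

(b) Let $Z=\log\big(w_g/\sum_{h\ne g}w_h\big)$. Condition on the past and on the next pool. Let $Q$ be the fraction of the rival weight that disagrees with $g$, and put $r=\rho+(1-2\rho)Q\in[\rho,1-\rho]$.

With probability $\rho$ the result is flipped, in which case $w_g$ is multiplied by $\rho$ and the rival weight by $r$. Otherwise they are multiplied by $1-\rho$ and $1-r$. So $Z$ changes by at most $\lambda$ in absolute value, and its expected increase is $d(\rho\|r)=f(Q)$. Averaging over the pool, Jensen's inequality gives an expected increase of at least $f(q)$ per test.

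Let $Z_s$ be the value of $Z$ after $\min(s,\tau)$ tests. We have $Z_0\ge\log(a_g/A)$, and a test is made only while $Z<\log(1/\eta_g)$. Hence
$$f(q)\,\mathbb E_g\min(s,\tau)\le\mathbb E_g[Z_s-Z_0]\le\log\frac{A}{a_g\eta_g}+\lambda.$$
Let $s\to\infty$. ∎

Now take a list of items $x_1,\dots,x_N$. For $h\le N$, let hypothesis $h$ be "$x_h$ is the first defective in the list". Let hypothesis $N+1$ be "the list has no defective". Each hypothesis predicts the result for every prefix: for $0\le i\le N$, hypothesis $h$ says that $\{x_1,\dots,x_i\}$ is positive exactly when $h\le i$.

**Lemma 3.** *These $N+1$ hypotheses have a $\frac12$-separating rule that tests only prefixes.*

*Proof.* Scale the weights to sum to $1$. Let $j$ be a weighted median, so that $u=\sum_{h<j}w_h$ and $v=\sum_{h>j}w_h$ are both at most $\frac12$. Since $u+v=1-w_j$, there is $p\in[0,1]$ with
$$u=\tfrac12-pw_j,\qquad v=\tfrac12-(1-p)w_j.$$
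Cut the sequence $1,\dots,N+1$ just after $j$ with probability $p$, and just before $j$ otherwise. Test the items whose positions lie to the left of the cut. Hypotheses on opposite sides of the cut disagree about this pool.

Each side has expected weight $\frac12$. A hypothesis $g\ne j$ lies on the same side for both cuts, so the expected weight opposite it is $\frac12\ge\frac12(1-w_g)$. The expected weight opposite $j$ is
$$pv+(1-p)u=\tfrac12-2p(1-p)w_j\ge\tfrac12(1-w_j).\qquad∎$$

## 3. The algorithm and the proof of Theorem 1

Put $\delta_t=\delta/(2tL)$.

> Start with $R=\{1,\dots,n\}$ and $\widehat S=\emptyset$. In round $t=1,\dots,n$:
>
> 1. **Shuffle.** List $R$ in a fresh uniformly random order $x_1,\dots,x_N$, where $N=n-t+1$.
> 2. **Search.** Weigh the hypotheses $1,\dots,N+1$ using the rule of Lemma 3. For $h\le N$, take $a_h=1/h$ and $\eta_h=1/L^2$. Take $a_{N+1}=1$ and $\eta_{N+1}=\delta_t$. If the output is $N+1$, leave the loop. If it is $h\le N$, remove $x_h$ from $R$.
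> 3. **Check.** Weigh "$x_h$ is defective" against "$x_h$ is not defective", always testing $x_h$ alone. Give both hypotheses initial weight $1$ and tolerance $\delta_t$. If the output is "defective", add $x_h$ to $\widehat S$.
>
> When the loop ends, return $\widehat S$.

The search is $\frac12$-separating and the check is $1$-separating. Since $\sum_{h\le n}1/h\le L-1$, every search has total initial weight $A\le L$, and $\sum_{t\le n}2\delta_t\le\delta$.

**The shuffle.** Condition on any history that reaches round $t$, and let $m$ be the number of defectives in $R$. Let $G$ be the true hypothesis after the shuffle. We claim that
$$\mathbb P(G=g)\le a_g\ \text{ for all } g,\qquad\text{and}\qquad\mathbb EG\le N/m\ \text{ if } m\ge1.\tag{2}$$

If $m=0$, then $G=N+1$ and $a_{N+1}=1$. If $m\ge1$, then $G\le N$, and $\mathbb P(G=g)=\binom{N-g}{m-1}/\binom Nm$ is nonincreasing in $g$, so it is at most $1/g$. Also, each non-defective precedes all the defectives with probability $1/(m+1)$, so $\mathbb EG=1+\frac{N-m}{m+1}\le\frac Nm$. This proves (2).

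**Errors.** Given the order, the prefix lengths and results in the search have law $\mathbb P_G$. By (2) and Lemma 2(a),
$$\mathbb P(\text{the search outputs } h\text{ and } G\ne h)=\sum_{g\ne h}\mathbb P(G=g)\,\mathbb P_g(\text{output }h)\le\eta_ha_h.$$
Applying Lemma 2(a) to the check as well, we find that in round $t$, whatever the history:

- (i) the search ends the loop while a defective remains with probability at most $\delta_t$;
- (ii) the search removes a non-defective with probability at most $\sum_{h\le N}1/(hL^2)\le1/L$;
- (iii) the check gives the wrong answer with probability at most $\delta_t$.

If the events in (i) and (iii) never occur, then every defective is removed and every removed item is classified correctly. Hence $\mathbb P(\widehat S\ne S)\le\sum_{t\le n}2\delta_t\le\delta$.

**The cost of one round.** Keep the same conditioning. If $m\ge1$, Lemma 2(b) bounds the expected number of tests in round $t$ by
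$$\frac{\mathbb E\log(L^3G)+\lambda}{I}+\frac{\log(2/\delta_t)+\lambda}{D}\ \le\ \frac{\log(N/m)}{I}+\frac{\log(t/\delta)}{D}+O(\log L).\tag{3}$$
Here we used $\mathbb E\log G\le\log\mathbb EG$ and (2). If $m=0$, the first fraction on the left is replaced by $(\log(L/\delta_t)+\lambda)/I$. In both cases the round takes $O(L)$ tests in expectation, whatever the history.

**The first $k$ rounds.** Each round removes at most one item. So in round $t\le k$ we have $m\ge k-t+1$, even if mistakes have been made. Since $\prod_{t=1}^k\frac{n-t+1}{k-t+1}=\binom nk$, summing (3) bounds the expected cost of these rounds by
$$\frac{\log\binom nk}{I}+\frac{k\log(k/\delta)}{D}+O(k\log L).$$

**The later rounds.** Let $F\le n$ be the total number of non-defectives removed. Every round except possibly the last removes an item, so there are at most $k+F+1$ rounds. By (ii),
$$\mathbb EF\le\frac{k+\mathbb EF+1}{L},\qquad\text{so}\qquad\mathbb EF\le\frac{k+1}{L-1}.$$
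At most $F+1$ rounds follow round $k$. Their expected cost is therefore at most
$$O(L)\sum_{t>k}\mathbb P(\text{round } t\text{ is reached})\le O(L)(\mathbb EF+1)=O(k+L).$$
Adding the two contributions proves Theorem 1. ∎

## 4. Deduction of Theorem A

Let
$$B=\frac{k\log(n/k)}{I}+\frac{k\log(k/\delta)}{D}.$$
Assume only that $k\to\infty$, which forces $L\to\infty$. Since $\log\binom nk\le k\log(n/k)+k$, Theorem 1 gives $\mathbb ET\le B+o(kL)$. Since $I<D$, we have $B\ge k(L-2)/D$. Hence, uniformly over $n\ge k$ and $\delta\in(0,1)$,
$$\mathbb P(\widehat S\ne S)\le\delta\qquad\text{and}\qquad\mathbb ET\le(1+o(1))B.\tag{4}$$

Now take the parameters of Theorem A. For every $\zeta\in(\rho,1-\rho)$ we have $d(\zeta\|\rho)<D$. Since $\delta_0=O(\delta)$ and $k\to\infty$, we also have $\log(k/\delta_0)\ge(1-o(1))\log(k/\delta)$. Keeping only the first entry of the maximum shows that the infimum in (1) is at least $(1-o(1))B$. So (4) implies Theorem A. ∎

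**Remark 1 (strict improvement).** Take $k=\Theta(n^\theta)$ and $\delta_0=\delta_1=\delta=k^{-b}$, with fixed $\theta\in(0,1)$ and $b>0$. The second term of (1) is then $k\log k$ times
$$\inf_{\zeta\in(\rho,1-\rho)}\max\left\{\frac{1+b}{d(\zeta\|\rho)},\ \frac{b}{d(\zeta\|1-\rho)}\right\}.$$
The maximum tends to infinity at both endpoints, so the infimum is attained at an interior point. It therefore strictly exceeds the corresponding coefficient $(1+b)/D$ in (4).

**Remark 2 (bounded $k$).** The error term in Theorem 1 can be sharpened to $O(k\log L+\log(1/\delta))$. After round $k$, consider the search in round $k+1$ separately in the case that no defective remains. By Lemma 2(b) it costs $O(\log((k+1)L/\delta))$ in expectation. The other searches and checks after round $k$ number at most $2F+1$, and there are none if $F=0$. Their expected cost is thus $O(L)\,\mathbb EF=O(k)$. In particular, for fixed $k$ and $\delta$, the same algorithm uses at most $(1+o(1))k\log n/I$ tests in expectation.
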